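\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\hp}{{\rm h_{pol}}}

\begin{document}
\title[Polynomial entropy of integrable geodesic flows]{Polynomial entropy of integrable geodesic flows\\ on tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every geodesic flow on $\T^n$ has polynomial entropy at least $n-1$, and flat metrics attain this value. We first prove that, in every dimension, an integrable metric which is not flat has polynomial entropy at least $n$. This requires a finiteness assumption on the first integrals, which holds in particular when their singularities are nondegenerate. We then prove that an analytic integrable system with $n$ degrees of freedom and nondegenerate singularities has polynomial entropy at most $2n-2$ on a compact regular energy level. Metrics on $\T^n$ realize every integer from $n-1$ to $2n-2$, and the upper bound fails for smooth metrics.
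\end{abstract}

\section{Introduction and main results}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\geq2$. We write $\phi$ for its geodesic flow on the unit cotangent bundle $S^*M$.

\subsection{Polynomial entropy and flat metrics}
For a flow with zero topological entropy, the number of orbit segments of length $T$ that can be distinguished at a fixed precision often grows like a power of $T$. The exponent is Marco's \emph{polynomial entropy} $\hp$ \cite{Ma1,Ma2}, defined in Section 2. Labrousse \cite{L1} proved a polynomial version of Manning's inequality: the degree of growth of the volume of balls in the universal cover is at most $\hp(\phi)+1$. On the torus $\T^n$ this reads $\hp(\phi)\geq n-1$. She found equality for flat metrics, and the value $2$ for generic two-dimensional tori of revolution.

One is led to ask whether flat metrics are the only minimizers. For $n=2$, Labrousse \cite{L2} proved that they are strict local minimizers in a class of Bott integrable metrics. Bernard and Labrousse \cite{BL} then proved that every nonflat metric on $\T^2$ has $\hp(\phi)\geq2$. Their proof uses the ordering of minimizing geodesics on a surface, which has no counterpart for $n\geq3$. Our first result gives the gap in all dimensions for integrable metrics.

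\begin{Def}
A smooth $\phi$-invariant map $F:S^*M\to\R^m$ is \emph{of finite type} if, for every $b\in\R^m$, the set $F^{-1}(b)\cap S^*_xM$ is totally disconnected for a dense set of $x\in M$.
\end{Def}

The components of $F$ need not commute. By Sard's theorem, $F$ is of finite type as soon as each level set is a countable union of submanifolds of dimension at most $n$. This covers smooth moment maps with nondegenerate singularities (see \cite{Zu}) and analytic ones with fibers of dimension at most $n$. The usual integrals of Liouville metrics, and of metrics invariant under a free action of $\T^{n-1}$, are finite-to-one on each sphere $S_x^*M$. They are therefore of finite type however degenerate their singularities are.

\begin{thm}\label{rigid}
Let $g$ be a smooth metric on $\T^n$ whose geodesic flow has first integrals of finite type. Then either $g$ is flat and $\hp(\phi)=n-1$, or $\hp(\phi)\geq n$.
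\end{thm}

We deduce it from a statement which holds without any integrability assumption.

\begin{thm}\label{general}
Let $g$ be a smooth nonflat metric on $\T^n$ with $\hp(\phi)<n$. Then $n\geq 3$, and there is a family of closed Lipschitz $1$-forms of unit length such that:

(i) the family is compact and connected in the uniform topology, and has more than one element;

(ii) the graphs of these forms are invariant, and all contain a common orbit;

(iii) every smooth first integral is constant on the union of these graphs.
\end{thm}

For $n=2$ this is the theorem of \cite{BL}. We have not been able to exclude such a family for all smooth metrics in all dimensions, so the question without first integrals is not settled here.

\subsection{Entropy and integrable Hamiltonian systems}
The topological entropy of an integrable system vanishes when its singularities are nondegenerate (Paternain \cite{Pa}). It also vanishes on compact regular levels when the integrals are analytic (Liu, Liu and Zhang \cite{LLZ}; Chen and Jiang \cite{CJ} for geodesic flows). At the polynomial scale, Marco \cite{Ma1} bounded a weaker invariant, the weak polynomial entropy, by the number of degrees of freedom for a class of nondegenerate systems. For $\hp$ itself, Labrousse and Marco \cite{LM} proved that dynamically coherent Bott systems with two degrees of freedom satisfy $\hp\leq2$ on a regular level. We obtain the sharp bound for any number of degrees of freedom.

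Consider an analytic symplectic manifold of dimension $2n$, analytic functions $f=(f_1,\dots,f_n)$ in involution, and a Hamiltonian $H=h\circ f$ with $h$ analytic. Let $\EE$ be a compact regular level of $H$. If the singular points of $f$ on $\EE$ are nondegenerate, then $f$ splits near each of them into regular, elliptic, hyperbolic and focus-focus blocks (see Section 4.1). The \emph{saddle number} $\sigma$ is the largest total number of hyperbolic and focus-focus blocks at a point of $\EE$. One always has $\sigma\leq n-1$.

\begin{thm}\label{upper}
If all the singular points of $f$ on $\EE$ are nondegenerate, the flow $\phi$ of $H$ on $\EE$ satisfies
\[
\hp(\phi)\leq n-1+\sigma\leq 2n-2 .
\]
\end{thm}

No assumption is made on the exponents of the flow, or on the number of singular orbits in a fiber.

\begin{cor}
Let $g$ be an analytic metric on $\T^n$ whose geodesic flow satisfies the assumptions of Theorem \ref{upper}. Then $\hp(\phi)=n-1$ if $g$ is flat, and $n\leq\hp(\phi)\leq2n-2$ otherwise.
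\end{cor}

These bounds are sharp, and analyticity cannot be dropped.

\begin{prop}\label{examples}
(i) For each integer $0\leq\sigma\leq n-1$, there is an analytic metric on $\T^n$ which satisfies the assumptions of Theorem \ref{upper}, has saddle number $\sigma$, and has $\hp(\phi)=n-1+\sigma$.

(ii) For each $m\geq1$, there is a smooth integrable metric on $\T^3$, with only nondegenerate singularities, such that $\hp(\phi)\geq m$.
\end{prop}

Theorems \ref{rigid} and \ref{general} are proved in Section 3, Theorem \ref{upper} in Section 4, and Proposition \ref{examples} in Section 5. Two computations are deferred to the appendices.

\section{Polynomial entropy}

Let $\phi$ be a continuous flow on a compact metric space, and set
\[
d_T(x,y)=\max_{0\leq t\leq T}d(\phi^tx,\phi^ty).
\]
Let $G_T(\eps)$ be the least number of $d_T$-balls of radius $\eps$ needed to cover the space.

\begin{Def}
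The \emph{polynomial entropy} of $\phi$ is
\[
\hp(\phi)=\sup_{\eps>0}\ \limsup_{T\to\infty}\frac{\log G_T(\eps)}{\log T}.
\]
\end{Def}

It depends neither on the distance defining the topology nor on linear changes of time. On $S^*M$ we use a distance for which the projection to $M$ is $1$-Lipschitz. All our lower bounds come from the following observation.

\begin{rem}\label{count}
If a family of $N$ points has at most $K$ members in any set of $d_T$-diameter at most $2\eps$, then $G_T(\eps)\geq N/K$.
\end{rem}

\section{Minimizing geodesics and the polynomial entropy}

In this section $M=\R^n/\Z^n$, and $d$ is the distance of the lifted metric on $\R^n$.

\subsection{The set $Z$}
By a theorem of Burago \cite{Bu}, there are a norm $\|\cdot\|$ on $\R^n$, the \emph{stable norm}, and a constant $C_0$ such that
\begin{equation}\label{burago}
\big|\,d(x,y)-\|y-x\|\,\big|\leq C_0\qquad\text{for all }x,y\in\R^n.
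\end{equation}
Let $S$ be the unit sphere of this norm. For $\om\in S$, let $C(\om)$ be the nonempty convex set of linear forms $c$ with $\|c\|_*=1$ and $c(\om)=1$.

A \emph{subsolution of class $c$} is a $C^1$ function $u$ on $\R^n$ such that $|du|_g\leq1$ and $u(x+k)=u(x)+c(k)$ for $k\in\Z^n$. It is a \emph{solution} if $|du|_g=1$ everywhere. We use three known results.

\begin{enumerate}
\item[(a)] Every $c$ with $\|c\|_*=1$ is the class of a subsolution (Fathi and Siconolfi \cite{FS}).
\item[(b)] The differential of a solution $u$ is Lipschitz, with a constant depending only on $g$. The integral curves of $\nabla u$ are minimizing geodesics of $\R^n$, so the graph of $du$ is invariant (see \cite{Fa}).
\item[(c)] A Riemannian torus without conjugate points is flat (Burago and Ivanov \cite{BI}).
\end{enumerate}
By (b), the differentials of solutions form a set $\GG$ of $1$-forms on $M$ which is compact in the uniform topology.

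\begin{Def}
We let $Z\subset S$ be the set of $\om$ for which some subsolution with class in $C(\om)$ is not a solution.
\end{Def}

Note that $Z=-Z$.

\begin{lem}\label{unique}
For $\om\in S\setminus Z$, all subsolutions with class in $C(\om)$ have the same differential $p_\om\in\GG$. The map $\om\mapsto p_\om$ is continuous and odd on $S\setminus Z$.
\end{lem}

\begin{proof}
Such subsolutions exist by (a). If $u$ and $u'$ are two of them, then so is $(u+u')/2$, and all three are solutions. Hence $du=du'$. If $\om_i\to\om$ in $S\setminus Z$, any limit point of $(p_{\om_i})$ in $\GG$ has its class in $C(\om)$, so it equals $p_\om$. Finally, $u\mapsto-u$ exchanges the classes in $C(\om)$ with those in $C(-\om)$.
\end{proof}

The next lemma is a case of the invariance of Aubry sets under the flows of first integrals \cite{Be,So}.

\begin{lem}\label{integral}
For $\om\in S\setminus Z$, every smooth first integral $f$ is constant on the graph $\Gamma$ of $p_\om$.
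\end{lem}

\begin{proof}
Extend $f$ to a function homogeneous of degree one on the complement of the zero section. Its Hamiltonian flow $\psi^t$ preserves $S^*M$ and the Liouville form. Since $\Gamma$ is a Lipschitz graph, so is $\psi^t(\Gamma)$ for small $|t|$. It is the graph of a $1$-form of unit length, whose integral along any loop equals that of $p_\om$. This form is thus the differential of a solution of the same class, and $\psi^t(\Gamma)=\Gamma$ by Lemma \ref{unique}.

At almost every point, $\Gamma$ has a Lagrangian tangent space. This space contains the Hamiltonian vector field of $f$, so $df$ vanishes on it. The Lipschitz function $x\mapsto f(x,p_\om(x))$ therefore has zero derivative almost everywhere, and is constant.
\end{proof}

\subsection{A lower bound}
Near a separatrix of the pendulum, one gets a quadratic number of orbits by prescribing two passage times \cite{Ma1}; this is also the mechanism of \cite{BL}. Here the two passages are the endpoints of a minimizing segment.

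\begin{prop}\label{lower}
If $Z\neq\emptyset$, then $\hp(\phi)\geq2+\dim_HZ$, where $\dim_H$ is the Hausdorff dimension.
\end{prop}

\begin{proof}
Take $x_0\in\R^n$ and $0<\delta<1$ smaller than the injectivity radius of $M$. Let $Z'$ be the set of $\om\in S$ for which some subsolution with class in $C(\om)$ has $|du|_g\leq1-\delta$ on the closed ball $B(x_0,\delta)$. The set $Z$ is a countable union of such sets. Let $N(T)$ be the largest cardinality of a $1/T$-separated subset of $Z'$. We prove that, if $Z'\neq\emptyset$,
\begin{equation}\label{claim}
G_{3T}(\delta/4)\geq {\rm const}\cdot T^2N(T)\qquad\text{for large }T.
\end{equation}
This suffices, since $\dim_HZ'\leq\limsup\log N(T)/\log T$.

Choose $C_1$ such that every point of $\R^n$ is within stable distance $C_1$ of $\Z^n$. Let $Y$ be the set of $k\in\Z^n$ such that $\|k-t\om\|\leq C_1$ for some $\om\in Z'$ and $t\in[T,2T]$. When $t$ is an integer and $\om$ runs over a $1/T$-separated set, the points $t\om$ are $1$-separated. Hence $\#Y\geq{\rm const}\cdot T\,N(T)$.

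For $k\in Y$, let $\gamma_k:\R\to\R^n$ be a unit speed geodesic which minimizes length from $\gamma_k(0)=x_0$ to $\gamma_k(\ell_k)=x_0+k$. Let $t$ and $\om$ be as in the definition of $Y$, and let $u$, of class $c$, be as in the definition of $Z'$. By \eqref{burago}, $|\ell_k-t|\leq C_0+C_1$. Also $c(k)\geq t-C_1$. Therefore
\[
\int_0^{\ell_k}\big(1-du(\dot\gamma_k)\big)=\ell_k-c(k)\leq C_0+2C_1 .
\]
The integrand is nonnegative, and it is at least $\delta$ when $\gamma_k$ is within distance $\delta$ of $x_0+\Z^n$. It follows that the set
\[
V_k=\{t'\in[0,\ell_k]\ :\ d(\gamma_k(t'),x_0+\Z^n)\leq\delta/2\}
\]
is covered by $K$ intervals of length one, with $K$ independent of $k$ and $T$.

To each $k\in Y$ and each integer $s\in[0,T/2]$, associate the orbit of $\phi$ defined by $t\mapsto\gamma_k(t-s)$. It passes over $x_0$ at the times $s$ and $e=s+\ell_k$, and $T/2<e<3T$ for large $T$. Consider a set $\mathcal P$ of pairs $(k,s)$ whose orbits stay pairwise $\delta/2$-close during $[0,3T]$. In $\mathcal P$, choose $(k_1,s_1)$ with $s$ minimal and $(k_2,s_2)$ with $e$ maximal. Every $(k,s)\in\mathcal P$ then satisfies $s\in[s_1,e_1]$ and $e\in[s_2,e_2]$, so that
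\[
s-s_1\in V_{k_1},\qquad e-s_2\in V_{k_2}.
\]
Thus $s$ and the integer part of $e$ take a bounded number of values on $\mathcal P$. Moreover, the geodesic of $(k,s)$ has a lift which stays within $\delta/2$ of $t\mapsto\gamma_{k_1}(t-s_1)$ on $[0,3T]$. So $k$ lies at bounded distance from $\gamma_{k_1}(e-s_1)-\gamma_{k_1}(s-s_1)$. Hence $\#\mathcal P$ is bounded independently of $T$, and Remark \ref{count} gives \eqref{claim}.
\end{proof}

\subsection{Proofs of Theorems \ref{rigid} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Assume $\hp(\phi)<n$. By Proposition \ref{lower}, $Z$ has zero $(n-2)$-dimensional Hausdorff measure. In particular, $Z$ is empty if $n=2$.

Each point of $S$ has a decreasing basis of neighborhoods $O$ which are bi-Lipschitz images of a ball of $\R^{n-1}$. The set $O\setminus Z$ is dense in $O$, and it is path connected. Indeed, in the ball, $Z$ is seen from any point $a\notin Z$ under a null set of directions. So almost every point is joined to two given points of $O\setminus Z$ by segments which avoid $Z$.

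For any $\om\in S$, set
\[
\KK(\om)=\bigcap_{O\ni\om}\overline{\{p_{\om'}\ :\ \om'\in O\setminus Z\}}\subset\GG .
\]
By Lemma \ref{unique}, this is a decreasing intersection of nonempty compact connected sets. So it is nonempty, compact and connected. Its elements have their classes in $C(\om)$, and $\KK(\om)=\{p_\om\}$ when $\om\notin Z$.

Let us show that the graphs of the elements of $\KK(\om)$ contain a common orbit. Let $\mu_T$ be the probability measure on $S^*M$ equidistributed along a minimizing segment from $0$ to $T\om$, of length $\ell_T$. Let $\mu$ be a limit point of $(\mu_T)$ as $T\to\infty$; it is invariant. If $u$ is a solution with class $c\in C(\om)$, then $u-c$ is bounded, and \eqref{burago} gives
\[
\int\big(1-\langle p,du\rangle_g\big)\,d\mu_T=\frac{\ell_T-u(T\om)+u(0)}{\ell_T}\longrightarrow0 .
\]
The integrand is continuous and nonnegative, and vanishes only on the graph of $du$. This graph therefore contains the support of $\mu$, which proves (ii) for $\KK(\om)$. By Lemma \ref{integral} and passage to the limit, a first integral is constant on each of these graphs. Since they have a common point, (iii) holds too.

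It remains to see that $g$ is flat if every $\KK(\om)$ has a single element, which is the case when $n=2$. The map $\om\mapsto p_\om$ then extends to a continuous odd map $S\to\GG$. For each $x$, the map $\om\mapsto p_\om(x)$ from $S$ to $S^*_xM$ is odd, hence onto by Borsuk's theorem. By (b), every geodesic is minimizing in $\R^n$. So $g$ has no conjugate points, and it is flat by (c). A similar passage from invariant graphs to flatness appears in \cite{MS,BL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Flat metrics have $\hp(\phi)=n-1$ by \cite{L1}. Suppose that $g$ is not flat and that $\hp(\phi)<n$. Let $\KK$ be the family given by Theorem \ref{general}, and let $b$ be the value of $F$ on the union of its graphs. For each $x$, the set $\{p(x):p\in\KK\}$ is a connected subset of $F^{-1}(b)\cap S_x^*M$. Since $F$ is of finite type, this set is a single point for a dense set of $x$. By continuity $\KK$ has a single element, a contradiction.
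\end{proof}

\section{The polynomial entropy of nondegenerate systems}

We work under the assumptions of Theorem \ref{upper}. We write $X_i$ for the Hamiltonian vector field of $f_i$, and we fix a Riemannian metric on $\EE$.

\subsection{Normal charts}
By the analytic normal form theorem for nondegenerate singularities \cite{Ve,It,MZ}, each point of $\EE$ is the origin of a \emph{normal chart}. Such a chart is an analytic symplectic product of $r$ regular blocks $(\theta_j,I_j)$ and of singular blocks $(\xi_a,\eta_a)$ of three kinds:
\begin{itemize}
\item hyperbolic, where $\xi_a,\eta_a\in\R$;
\item elliptic, where $\xi_a\in\C$ and $\eta_a=\bar\xi_a$;
\item focus-focus, where $\xi_a,\eta_a\in\C$.
\end{itemize}
Setting $q_a=\xi_a\eta_a$, one has $f=\Phi(I,q)$, where $\Phi$ is an analytic local diffeomorphism. On the fiber $f=b$, the flow of $\sum s_iX_i$ reads
\begin{equation}\label{flow}
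\theta\mapsto\theta+t\varpi,\qquad \xi_a\mapsto e^{t\kappa_a}\xi_a,\qquad\eta_a\mapsto e^{-t\kappa_a}\eta_a .
\end{equation}
Here $\kappa_a$ is real, imaginary or complex according to the kind of the block. One has $(\varpi,\kappa)=\mathsf M(b)s$, where $\mathsf M(b)$ is a linear isomorphism depending analytically on $b$. The flow $\phi$ corresponds to $s=\nabla h(b)$. Since $dH\neq0$ at the origin, some $\partial H/\partial I_j$ is nonzero there. In particular $r\geq1$ and $\sigma\leq n-1$.

We take chart domains $V$ on which all coordinates have modulus less than some $\rho_V<1/e$. We choose $\rho_V$ so small that all of the above holds near $\overline V$. Let $V'\subset V$ be the domain of radius $\rho_V/2$. We fix finitely many charts such that the domains $V'$ cover $\EE$.

Each function $q_a$ of a chart $V$ is of the form $q\circ f$, where $q$ is analytic near $f(\overline V)$. Let $Q$ be the finite family of all these functions $q$. We say that $q$ is \emph{defined at $b$} if $b\in f(\overline V)$, and we then set $L_q=-\log|q|\geq2$. Let $\EE^*$ be the invariant set of those $x\in\EE$ for which no $q$ defined at $f(x)$ vanishes at $f(x)$.

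\begin{lem}\label{generic}
There is $A>0$ with the following property. For every $\eps>0$ and all large $T$, each point of $\EE$ is within $d_T$-distance $\eps$ of the set
\[
\EE_T=\{x\in\EE^*\ :\ L_q(f(x))\leq AT\text{ for all $q$ defined at }f(x)\}.
\]
\end{lem}

\begin{proof}
In each chart some $\partial H/\partial I_j$ does not vanish. So each $q\in Q$ is a submersion on the hypersurface $\{h=H(\EE)\}$, and $f|_\EE$ is a submersion to this hypersurface on a dense open set. The zero set of $q\circ f$ is thus a compact subanalytic subset of $\EE$ of positive codimension. By the \L ojasiewicz inequality \cite{BM}, there is $\alpha>0$ such that $\{|q\circ f|\leq\delta\}$ has volume $O(\delta^\alpha)$.

The maps $\phi^t$ with $0\leq t\leq T$ are $e^{CT}$-Lipschitz. Hence a $d_T$-ball of radius $\eps$ has volume at least ${\rm const}\cdot(\eps e^{-CT})^{2n-1}$. If $\alpha A>(2n-1)C$ and $T$ is large, this exceeds the volume of $\EE\setminus\EE_T$.
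\end{proof}

\subsection{The linearized flow}
Let $x\in\EE^*$ and $u\in T_x\EE$. We set
\[
\nu(u)=|df(u)|+\sum_{q\text{ defined at }f(x)}\frac{|dq(df(u))|}{|q|\,L_q}.
\]
This quantity is invariant under $D\phi^t$. If $x$ lies in a chart $V$, we set for each singular block
\[
L_a=-\log|q_a|,\qquad\tau_a=\frac{\log|\xi_a|}{\log|q_a|}\in(0,1),
\]
and
\begin{equation}\label{chi}
\chi_a=\frac{d\xi_a}{\xi_a}-\tau_a\frac{dq_a}{q_a}=-\frac{d\eta_a}{\eta_a}+(1-\tau_a)\frac{dq_a}{q_a}.
\end{equation}
For an elliptic block, $\tau_a=1/2$ and $\chi_a$ is imaginary. We can therefore define
\[
s_V(u)=\mathsf M(b)^{-1}\big(d\theta(u),\chi(u)\big)\in\R^n .
\]
By \eqref{flow}, $s_V(\sum s_iX_i)=s$.

A motion along which all the $\chi_a$ vanish keeps each $\tau_a$ fixed, that is, it stretches the passages near the saddles uniformly. This is what produces the factor $1/L_a$ in the estimates below.

\begin{lem}\label{three}
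There is a constant $C$ such that, for all $x\in\EE^*\cap V$ and $u\in T_x\EE$:

(i) $|u|\leq C\big(|s_V(u)|+\nu(u)\big)$;

(ii) if the orbit of $x$ stays in $V$ during $[0,t]$, then $|s_V(D\phi^tu)-s_V(u)|\leq Ct\,\nu(u)$;

(iii) if $x$ also lies in the chart $W$, then $|s_W(u)-s_V(u)|\leq C\nu(u)$.
\end{lem}

\begin{proof}
(i) One has $d\xi_a=\xi_a\chi_a+\xi_a\tau_a\,dq_a/q_a$, and
\[
|\xi_a|\,\tau_a=\frac{|\xi_a|\,\big|\log|\xi_a|\big|}{L_a}\leq\frac1{L_a}.
\]
The same computation applies to $\eta_a$, and $|dI(u)|$ is bounded by a multiple of $|df(u)|$.

(ii) By \eqref{flow}, $\tau_a\circ\phi^t=\tau_a-t\,{\rm Re}\,\kappa_a/L_a$. Hence
\[
(\phi^t)^*d\theta=d\theta+t\,d\varpi,\qquad
(\phi^t)^*\chi_a=\chi_a+t\,d\kappa_a+\frac{t\,{\rm Re}\,\kappa_a}{L_a}\,\frac{dq_a}{q_a}.
\]
The functions $\varpi$ and $\kappa$ are smooth functions of $b$, and $\mathsf M(b)$ is constant along the orbit. The estimate follows.

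(iii) This is proved in Appendix A.
\end{proof}

For $T\geq1$, an orbit segment of length at most $T$ can be cut into $O(T)$ pieces, each contained in one chart. Adding up the estimates (ii) and (iii), and then using (i), we get
\begin{equation}\label{key}
|D\phi^tu|\leq C\big(|s_V(u)|+T\nu(u)\big),\qquad 0\leq t\leq T,
\end{equation}
for all $x\in\EE^*\cap V$ and $u\in T_x\EE$, with a new constant $C$.

\subsection{Proof of Theorem \ref{upper}}
We use two properties of a set $D\subset\R^N$ of dimension at most $d$ which is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}.
\begin{itemize}
\item For $R\geq\delta$, the part of $D$ lying in a ball of radius $R$ is covered by $O((R/\delta)^d)$ balls of radius $\delta$ \cite{YC}.
\item The set $D$ is a finite union of definable sets, in each of which any two points are joined by a piecewise $C^1$ path of length at most a constant times their distance \cite{KP}.
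\end{itemize}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a small $\eps>0$ and let $T$ be large. We first cover the base. Partition $f(\EE^*)$ into finitely many subanalytic sets $D$. On each of them, the same functions $q\in Q$ are to be defined, and the real ones are to have constant sign. Let $\widehat D$ be the graph over $D$ of the map
\[
b\longmapsto\big(\log L_q(b),\ \arg q(b)\big)_{q},\qquad\arg q\in(-\pi,\pi].
\]
It is definable in $\R_{\rm an,exp}$ and has dimension at most $n-1$. We have
\[
\frac{|dq|}{|q|L_q}\leq|d\log L_q|+|d\arg q| .
\]
So the $\nu$-length of a path in $D$ is bounded by a constant times the Euclidean length of its lift to $\widehat D$.

The points of $\widehat D$ over $f(\EE_T)$ lie in a ball of radius $O(\log T)$. By the two properties above, $f(\EE_T)$ is covered by $O_\eps((T\log T)^{n-1})$ sets, which we call \emph{cells}. Any two points of a cell are joined in one of the sets $D$ by a path whose lift has length at most $\eps/T$.

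We now fix a chart $V$ and divide $\EE_T\cap V'$ into classes. Two points are in the same class when they have:
\begin{itemize}
\item their images under $f$ in the same cell;
\item each $\tau_a$ in the same interval of a partition of $(0,1)$ of mesh $\eps/T$, for the hyperbolic and focus-focus blocks;
\item the same sign of $\xi_a$, for the hyperbolic blocks;
\item each $\theta_j$, and each $\arg\xi_a$ for the other blocks, in the same interval of a partition of mesh $\eps$.
\end{itemize}
The number of classes is $O_\eps\big(T^{n-1+\sigma}(\log T)^{n-1}\big)$.

Let $x$ and $x'$ be in the same class. We join them in $\EE^*$ by two successive paths. The first lifts a path from $f(x)$ to $f(x')$ as above, keeping all the $\theta_j$, $\tau_a$ and $\arg\xi_a$ constant. The second stays in the fiber of $x'$ and changes these coordinates linearly. Since $L_a\leq AT$ at $x$, the functions $L_a$, $\log|\xi_a|$ and $\log|\eta_a|$ vary by $O(\eps)$ along both paths. So both paths stay in $V$ if $\eps$ is small.

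Formula \eqref{chi} can be rewritten as
\[
\chi_a=-L_a\,d\tau_a+i\,(d\arg\xi_a-\tau_a\,d\arg q_a).
\]
Along the first path, the integrals of $\nu$ and of $|s_V|$ are thus $O(\eps/T)$. Along the second, $\nu$ vanishes and the integral of $|s_V|$ is $O(\eps)$. By \eqref{key}, the images of these paths under $\phi^t$ have length $O(\eps)$ for $0\leq t\leq T$. Hence $d_T(x,x')\leq C\eps$, with $C$ independent of $\eps$ and $T$.

Together with Lemma \ref{generic}, this gives
\[
G_T\big((C+2)\eps\big)=O_\eps\big(T^{n-1+\sigma}(\log T)^{n-1}\big),
\]
and therefore $\hp(\phi)\leq n-1+\sigma$.
\end{proof}

\section{Two families of examples}

This section proves Proposition \ref{examples}. Up to a linear change of time, the geodesic flow is the flow of $H=|p|_g^2$ on the level $\{H=1\}$.

\subsection{Liouville metrics}
Fix $0\leq\sigma\leq n-1$, and consider on $\T^n$ the metric
\[
g=\varrho(x)\,|dx|^2,\qquad\varrho(x)=1+\sum_{i\leq\sigma}\sin^2\pi x_i .
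\]
Separation of variables gives the commuting integrals
\[
f_i=p_i^2-H\sin^2\pi x_i\quad(i\leq\sigma),\qquad f_i=p_i\quad(i>\sigma).
\]
One has $H=h\circ f$ with $h(b)=\sum_{i\leq\sigma}b_i+\sum_{i>\sigma}b_i^2$.

Let us check nondegeneracy. The value $b=f(x,p)$ solves the equations $K_i(x_i,p_i;b)=0$, where
\[
K_i=p_i^2-h(b)\sin^2\pi x_i-b_i\quad(i\leq\sigma),\qquad K_i=p_i-b_i\quad(i>\sigma).
\]
The Jacobian determinant of $K$ with respect to $b$ is $\pm\varrho\neq0$. Near a point of the fiber $f=b$, the map $f-b$ is therefore the product of $K(\,\cdot\,;b)$ by an invertible matrix function. When $h(b)=1$, each $K_i$ is a Morse function of its own pair $(x_i,p_i)$, with a saddle at the origin for $i\leq\sigma$. So all the singular points on $\{H=1\}$ are nondegenerate, and the saddle number is $\sigma$. By Theorem \ref{upper}, $\hp(\phi)\leq n-1+\sigma$.

For the lower bound, use the time $s$ defined by $ds=dt/\varrho$. The coordinates then decouple, with $dx_i/ds=2p_i$. If $i\leq\sigma$, $f_i=E_i>0$ and $p_i>0$, then $x_i$ increases by one in the $s$-time
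\[
\Pi(E_i)=\int_0^1\frac{dx}{2\sqrt{E_i+\sin^2\pi x}}\leq\frac1{2\sqrt{E_i}}.
\]
The function $\Pi$ takes every positive value. The integral of $\sin^2\pi x_i\,ds$ over one period is at most $1/2$. Consequently, if all the periods are at least $T$, then $t=s+O(1)$ on $[0,3T]$ and $E_i=O(T^{-2})$.

For each $i\leq\sigma$, choose integers $a_i\in[T/4,T/2]$ and $\Pi_i\in[T,2T]$. Choose also a vector $v$ in a maximal $1/T$-separated subset of the unit sphere of $\R^{n-\sigma}$. To these data we associate an orbit on which $x_i$ crosses $1/2$ at $s=a_i$ and has period $\Pi_i$, and on which
\[
(p_{\sigma+1},\dots,p_n)=\Big(1-\sum E_i\Big)^{1/2}v .
\]
We obtain at least ${\rm const}\cdot T^{2\sigma}T^{n-1-\sigma}$ orbits.

For $i\leq\sigma$, the coordinate $x_i$ is monotone and crosses $1/2$ with speed bounded below. Its first two crossing times are $a_i+O(1)$ and $a_i+\Pi_i+O(1)$. The displacement of the other coordinates during $[0,3T]$ is $6Tv+O(1)$. So, for a fixed small $\eps$, a set of $d_{3T}$-diameter at most $2\eps$ contains a bounded number of these orbits. By Remark \ref{count}, $\hp(\phi)\geq n-1+\sigma$. This proves (i).

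\subsection{Smooth metrics with large entropy}
Fix $m\geq1$. On $(\R/2\pi m\Z)\times\T^2$, with first coordinate $\vartheta$, consider
\[
H=p_\vartheta^2+a_1(\vartheta)p_1^2+a_2(\vartheta)p_2^2,\qquad(a_1,a_2)=(3,3)+\lambda\,\mathbf e+\lambda'\,\mathbf e' .
\]
Here $\mathbf e(\vartheta)=(\cos\vartheta,\sin\vartheta)$, and $\lambda$ is a smooth $2\pi m$-periodic function which is $C^3$-close to $1$. Write $(p_1^2,p_2^2)=R\,\mathbf e(\alpha)$. The effective potential $U=a_1p_1^2+a_2p_2^2$ satisfies
\begin{equation}\label{U}
U'(\vartheta)=R\,(\lambda+\lambda'')(\vartheta)\,\sin(\alpha-\vartheta).
\end{equation}
It is a Morse function whenever $R>0$. So all the singular points of $(H,p_1,p_2)$ on $\{H=1\}$ are nondegenerate. The local maxima of $U$ are
\[
U(\alpha+2\pi i)=R\,\big(3\cos\alpha+3\sin\alpha+\lambda(\alpha+2\pi i)\big),\qquad i=1,\dots,m .
\]

We now choose $\lambda$. Let $T$ run over the large powers of two. Divide the interval $[\frac\pi4+\frac1T,\frac\pi4+\frac2T]$ into equal subintervals, indexed by the integer vectors $P\in[T,2T]^m$. Let $\alpha_P$ be their centers and $2w$ their length. Fix a smooth function $\zeta$ supported in $(-1,1)$ with $\zeta(0)=1$, and set
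\[
\lambda(\alpha_P+2\pi i+y)=1-e^{-P_i}\zeta(y/w)\qquad\text{for }|y|\leq w,\ i=1,\dots,m .
\]
Set $\lambda=1$ elsewhere. The bumps have height $O(e^{-T})$ and width of order $T^{-m-1}$. So $\lambda$ is smooth, and it is $C^3$-close to $1$ if the first value of $T$ is large enough.

For each $P$, take $\alpha=\alpha_P$ and $R=(3\cos\alpha+3\sin\alpha+1)^{-1}$. Then $1-U$ is positive, with local minima $Re^{-P_i}$. Consider the orbit with $p_\vartheta=\sqrt{1-U}$ which starts at $\vartheta=5\pi/4$. It crosses the successive values $\vartheta\in5\pi/4+2\pi\Z$ with speed bounded below. We show in Appendix B that its $i$-th turn, for $1\leq i\leq m$, takes the time $\beta P_i+O(1)$, where $\beta>0$ is a constant.

Hence, for a fixed small $\eps$, two of these orbits which stay $2\eps$-close during $[0,3m\beta T]$ have indices $P$ at bounded distance from each other. By Remark \ref{count}, $G_{3m\beta T}(\eps)\geq{\rm const}\cdot T^m$. This proves (ii).

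\begin{rem}
In this example, the $m$ passage times are independent although they depend on only two parameters. In the analytic case, this is prevented by the covering estimate for the sets $\widehat D$.
\end{rem}

\appendix
\section{Change of normal chart}

We prove Lemma \ref{three} (iii). Set $w=u-\sum_is_V(u)_iX_i$. Then
\[
s_V(w)=0,\qquad\nu(w)=\nu(u),\qquad s_W(w)=s_W(u)-s_V(u).
\]
By Lemma \ref{three} (i), $|w|=O(\nu(u))$. It is thus enough to show that $\chi_a(w)=O(\nu(u))$ for each singular block $a$ of $W$. By compactness, we may work near a given point $z\in\overline V\cap\overline W$.

Suppose that $\xi_a(z)\neq0$. Near $z$, the form $d\xi_a/\xi_a$ is bounded and $\tau_a=O(1/L_a)$. The estimate follows from the first expression in \eqref{chi}. If $\eta_a(z)\neq0$, we use the second expression.

Suppose now that $\xi_a(z)=\eta_a(z)=0$. Complexify the germ of $f$ at $z$. In either chart, $\xi$ and $\eta$ become independent complex coordinates in each block, and a focus-focus block splits into two conjugate blocks. Consider only the blocks for which both coordinates vanish at $z$. The critical set of the germ is the union of the manifolds $\{\xi=\eta=0\}$ of these blocks. The preimage of its set of critical values is the union of their hypersurfaces $\{\xi=0\}$ and $\{\eta=0\}$. Each component of the critical set lies in exactly two of these hypersurfaces.

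None of these sets depends on the chart. Hence there is a block $a'$ of $V$ such that
\[
\xi_a=k\,\xi_{a'},\qquad\eta_a=k'\,\eta_{a'},
\]
where $k$ and $k'$ are analytic and nonzero near $z$. This holds after possibly exchanging $\xi_{a'}$ and $\eta_{a'}$, or conjugating both. These operations only change $\chi_{a'}$ by a sign or a conjugation.

It follows that $L_a=L_{a'}+O(1)$ and $\tau_a=\tau_{a'}+O(1/L_{a'})$. Therefore
\[
\chi_a(w)=\chi_{a'}(w)+O(|w|)+O\Big(\frac{|dq_{a'}(w)|}{|q_{a'}|\,L_{a'}}\Big).
\]
The first term vanishes because $s_V(w)=0$. The other two are $O(\nu(u))$. \qed

\section{Asymptotic estimate for the passage times}

We keep the notation of Section 5.2 and set $y=\vartheta-\alpha_P-2\pi i$. The function $\lambda+\lambda''$ is Lipschitz and close to $1$, and it equals $1+O(e^{-T/2})$ at $y=0$. Integrating \eqref{U}, we get
\[
1-U=R\Big(e^{-P_i}+\frac{y^2}{2}\big(1+O(|y|)+O(e^{-T/2})\big)\Big)\qquad\text{for }|y|\leq1,
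\]
and the factor multiplying $y^2/2$ is bounded below. For $1\leq|y|\leq\pi$, the function $1-U$ is bounded below. Since $\dot\vartheta=2\sqrt{1-U}$, the $i$-th turn takes the time
\[
\frac{1+O(e^{-T/2})}{2\sqrt R}\int_{-1}^1\frac{dy}{\sqrt{e^{-P_i}+y^2/2}}+O(1)=\frac{P_i}{\sqrt{2R}}+O(1).
\]
Finally, $R=(3\sqrt2+1)^{-1}+O(1/T)$ and $P_i\leq2T$. So this time is $\beta P_i+O(1)$, with $\beta^2=(3\sqrt2+1)/2$. \qed

\end{document}
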